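\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PF}{\mathbf{PF}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\uPF}{\underline{\mathbf{PF}}}
\newcommand{\uMF}{\underline{\mathbf{MF}}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\proj}{\mbox{-}\mathrm{proj}}
\newcommand{\Projc}{\mbox{-}\mathrm{Proj}^c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
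\newcommand{\cV}{\mathcal{V}}
\newcommand{\tw}[2]{{}^{#1}#2}

\begin{document}
\title[Kn\"orrer periodicity and negative K-theory]{Kn\"orrer periodicity over an arbitrary ring and negative K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kn\"orrer periodicity for projective-module factorizations over any ring, without inverting $2$ and without a square root of the twisting automorphism. For matrix factorizations, we identify the exact obstruction to the periodicity with a subquotient of $K_{-1}$ of the ring. It vanishes for all left regular coherent rings, but not for a certain two-dimensional commutative hypersurface. This answers a question of Chen and Wu in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Kn\"orrer \cite{Kno} discovered that the stable category of \emph{matrix factorizations} \cite{Eis} of a power series $\omega$ does not change when $\omega$ is replaced by $uv+\omega$, where $u$ and $v$ are new variables. Solberg \cite{Sol} covered characteristic two, and Orlov \cite{Orl} proved a version for regular schemes. For the twisted matrix factorizations \cite{CCKM} of noncommutative graded algebras, the periodicity is due to \cite{CKMW, MU}. In all these works the base is regular.

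Chen and Wu \cite{CW} allow any base ring, by passing to \emph{projective-module factorizations} \cite{Chen}, whose components may be infinitely generated. They assume that $2$ is invertible and that the twisting automorphism has a square root. Between matrix factorizations they obtain an equivalence up to retracts, and they leave open whether it is dense; see \cite[Theorem~I and Remark~6.2(2)]{CW}. We remove both assumptions, and we determine exactly when the denseness holds.

Let $(A,\omega,\sigma)$ be an \emph{nc-triple} in the sense of \cite{CW}. Thus $A$ is a ring, $\sigma$ is an automorphism fixing the element $\omega$, and $\omega a=\sigma(a)\omega$ for all $a\in A$. We write $\uPF(A;\omega)$ and $\uMF(A;\omega)$ for the stable categories of projective-module factorizations and of matrix factorizations. Choose automorphisms $\alpha,\beta$ of $A$ with
\begin{equation}\label{equ:ab}
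\alpha\beta=\beta\alpha=\sigma \quad\mbox{and}\quad \alpha(\omega)=\omega=\beta(\omega).
\end{equation}
Such a pair always exists: take $(\alpha,\beta)=(\sigma,\Id)$. Let $S=A[u;\alpha][v;\beta]$ be the skew polynomial ring with $uv=vu$, and put $W=uv+\omega$.

Our first result holds for every nc-triple; see Theorem~\ref{thm:PF}.

\vskip 5pt
\noindent{\bf Theorem I.} \emph{There is an explicit triangle equivalence
$$\Kn\colon \uPF(A;\omega)\stackrel{\sim}\longrightarrow \uPF(S;W)$$
with quasi-inverse $X\mapsto X/uX$. It restricts to an equivalence up to retracts $\uMF(A;\omega)\rightarrow\uMF(S;W)$.}
\vskip 5pt

When $2$ is invertible and $\alpha=\beta$, the substitution $u=y-x$, $v=y+x$ gives \cite[Theorem~I]{CW}, including the quasi-inverse found there. The formula for $\Kn$ is Kn\"orrer's. For a regular element $\omega$, Mori and Ueyama \cite[Section~3]{MU} define it on matrix factorizations for any pair (\ref{equ:ab}), and prove that it is fully faithful there.

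Put $\bar A=A/(\omega)$, and let $\pi\colon K_{-1}(A)\rightarrow K_{-1}(\bar A)$ be the natural map. A finitely generated projective module $Q$ has two trivial factorizations $\theta^0(Q)$ and $\theta^1(Q)$, given by $\omega=\omega\cdot 1=1\cdot\omega$. They define two maps from $K_{-1}(A)$ to the group $K_{-1}(\MF(A;\omega))$ of the exact category of matrix factorizations. Set
\begin{equation}\label{equ:N}
N=\{\xi\in K_{-1}(A)\mid \alpha\xi=\xi=\beta\xi, \mbox{ and } \theta^0\xi=\theta^1\xi \mbox{ in } K_{-1}(\MF(A;\omega))\}.
\end{equation}
The main result is the following; see Theorem~\ref{thm:main}.

\vskip 5pt
\noindent{\bf Theorem II.} \emph{There is an exact sequence
$$0\longrightarrow K_0(\uMF(A;\omega))\stackrel{\Kn}\longrightarrow K_0(\uMF(S;W))\longrightarrow \pi(N)\longrightarrow 0.$$
The functor $\Kn\colon \uMF(A;\omega)\rightarrow \uMF(S;W)$ is an equivalence if and only if $\pi(N)=0$.}
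\vskip 5pt

In particular, the periodicity holds for matrix factorizations over every left noetherian ring of finite left global dimension. This was known for commutative rings \cite{Orl}, \cite[Corollary~7.2]{CW}, and in the graded setting for Artin--Schelter regular algebras \cite[Theorem~3.9]{MU}; compare \cite[Remark~3.10]{MU}. For $\alpha=\beta=\Id$, the group $\pi(N)$ is $K_{-1}(A)$ if $\omega=0$, and it is the $n$-torsion of $K_{-1}(C)$ if $A=C[z]$ and $\omega=z^n$; see Proposition~\ref{prop:families}.

The periodicity can fail even for a non-zero-divisor in a commutative affine domain; see Theorem~\ref{thm:counter}.

\vskip 5pt
\noindent{\bf Theorem III.} \emph{Let $k$ be any field, $A=k[s,t,b]/(t^2-st-s^3)$ and $\omega=bs^2$. Then
$$\Kn\colon \uMF(A;\omega)\longrightarrow \uMF(A[u,v];uv+\omega)$$
is not dense. Moreover, these two categories are not equivalent, even as additive categories.}
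\vskip 5pt

The ring $A$ has Krull dimension two, which is the least possible for a non-zero-divisor in a commutative noetherian ring. The proof of non-denseness is elementary, and exhibits a factorization of rank four outside the image.

It is known that $K_{-1}$ governs the splitting of idempotents in Verdier quotients \cite{Sch}, and in singularity categories in particular \cite[Appendix~B]{AAEKO}, \cite{KPS}. Our obstruction class is modelled on Drinfeld's class of a Tate module \cite[Section~3]{Dri}, whose basic example also lives on a nodal curve. The new point is that $\Kn$ kills a precisely described part of this obstruction.

Sections~\ref{sec:K} and~\ref{sec:PF} contain preliminaries on K-groups and on factorizations. Theorem~I is proved in Section~\ref{sec:Kn}. We construct the obstruction class in Section~\ref{sec:obs} and deduce Theorem~II in Section~\ref{sec:dense}. The computations and Theorem~III occupy Section~\ref{sec:exm}.

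Rings have a unit, and modules are left modules. For a ring $\Lambda$, we write $\Lambda\proj$ and $\Lambda\Projc$ for the categories of finitely and countably generated projective modules.

\section{Idempotent completions and negative K-groups}\label{sec:K}

This section collects the general results that we quote.

\subsection{} The idempotent completion of an additive category $\cA$ is denoted by $\cA^\natural$. It is triangulated if $\cA$ is \cite{BS}. A triangulated category with countable coproducts is idempotent-split \cite[Proposition~3.2]{BN}. A functor is \emph{dense} if it is essentially surjective. It is an \emph{equivalence up to retracts} if it is fully faithful and every object of the target is a retract of an object in its image.

The next lemma is due to Thomason \cite[Section~2]{Tho}.

\begin{lem}\label{lem:Tho}
Let $F\colon \mathcal S\rightarrow \cT$ be a triangle equivalence up to retracts between essentially small triangulated categories. Then $K_0(F)$ is injective. An object $X$ lies in the essential image of $F$ if and only if $[X]$ lies in the image of $K_0(F)$. \hfill$\square$
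\end{lem}

We also need a standard cancellation lemma.

\begin{lem}\label{lem:Heller}
Let $\cA$ be an idempotent-split additive category, and $\mathcal X$ a full subcategory closed under finite sums and retracts. If $Z\simeq Z'$ in the factor category $\cA/[\mathcal X]$, then $Z\oplus U\simeq Z'\oplus U'$ in $\cA$ for some $U,U'\in\mathcal X$.
\end{lem}

\begin{proof}
Let $f\colon Z\rightarrow Z'$ represent the isomorphism, and $g$ its inverse. Then $1-gf$ factors through a morphism $e\colon Z\rightarrow U'$ with $U'\in \mathcal X$. Hence $\binom{f}{e}\colon Z\rightarrow Z'\oplus U'$ is a split monomorphism. Its complement $U$ vanishes in $\cA/[\mathcal X]$, so $U\in\mathcal X$.
\end{proof}

\subsection{} Schlichting \cite{Sch} attaches groups $K_n(\cA)$, $n\leq 0$, to an essentially small exact category $\cA$. They are functorial in exact functors, and we use the same symbol for a functor and the induced map. All our exact categories are idempotent-split, so $K_0$ is the usual Grothendieck group. The following properties are proved in \cite{Sch}; for the classical statements in (K3), see \cite[Chapter~XII]{Bass} and \cite[III.4]{Wei}.

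\begin{enumerate}
\item[(K1)] If $F'\rightarrow F\rightarrow F''$ is a sequence of exact functors which is a conflation on every object, then $F=F'+F''$ on $K_n$.
\item[(K2)] Let $\cA\subseteq\cA'$ be an exact inclusion such that $\Db(\cA)\rightarrow\Db(\cA')$ is fully faithful. Put $\cV(\cA,\cA')=(\Db(\cA')/\Db(\cA))^\natural$. There is an exact sequence, natural in the pair,
$$K_0(\cA)\rightarrow K_0(\cA')\rightarrow K_0(\cV(\cA,\cA'))\rightarrow K_{-1}(\cA)\rightarrow K_{-1}(\cA').$$
\item[(K3)] The group $K_{-1}(\Lambda\proj)$ is Bass's group $K_{-1}(\Lambda)$. It is a direct summand of $K_0(\Lambda[t^{\pm1}])$, naturally with respect to additive functors $\Lambda\proj\rightarrow\Lambda'\proj$. It is unchanged on factoring out a nilpotent ideal, and it continues the Mayer--Vietoris sequence of a Milnor square.
\item[(K4)] We have $K_{-1}(\Lambda)=0$ if $\Lambda$ is \emph{left regular coherent}, that is, left coherent with every finitely presented module of finite projective dimension. Indeed, $K_{-1}$ vanishes on abelian categories, and is invariant under exact functors that induce derived equivalences.
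\end{enumerate}

By (K1) and the Eilenberg swindle, the groups $K_n(\Lambda\Projc)$ vanish. So (K2) gives an identification
\begin{equation}\label{equ:Calkin}
K_0(\cV_\Lambda)=K_{-1}(\Lambda),\quad\mbox{where } \cV_\Lambda=\cV(\Lambda\proj,\Lambda\Projc).
\end{equation}
The category $\cV_\Lambda$ is a derived version of the Calkin category in \cite[Section~3]{Dri}.

\section{Projective-module factorizations}\label{sec:PF}

We fix an nc-triple $(A,\omega,\sigma)$. The element $\omega$ may be a zero-divisor.

\subsection{} Let $\gamma$ be an automorphism of $A$. An additive map $f$ between modules has \emph{type} $\gamma$ if $f(am)=\gamma(a)f(m)$. The twisted module $\tw{\gamma}{M}$ is the abelian group $M$ with the action $a\cdot m=\gamma(a)m$. Twisting defines an automorphism $\xi\mapsto\gamma\xi$ of $K_n(A)$. All types below are checked with the following rule: a map $M\rightarrow M'$ of type $\lambda$ has type $\gamma'^{-1}\lambda\gamma$ when viewed as a map $\tw{\gamma}{M}\rightarrow\tw{\gamma'}{M'}$.

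A \emph{projective-module factorization} $X=(X^0,X^1;d^0,d^1)$ consists of two projective modules, a linear map $d^0\colon X^0\rightarrow X^1$ and a map $d^1\colon X^1\rightarrow X^0$ of type $\sigma$, such that $d^1d^0$ and $d^0d^1$ are multiplication by $\omega$. It is a \emph{matrix factorization} if both $X^i$ are finitely generated. Morphisms are pairs of linear maps commuting with the differentials. We obtain exact categories $\PF(A;\omega)$ and $\MF(A;\omega)$, whose conflations are the componentwise exact sequences.

A morphism $f\colon X\rightarrow Y$ is \emph{null-homotopic} if $f=dh+hd$, where $h^0\colon X^0\rightarrow Y^1$ has type $\sigma^{-1}$ and $h^1\colon X^1\rightarrow Y^0$ is linear. The object $X$ is \emph{contractible} if its identity is null-homotopic. For a projective module $Q$, put
$$\theta^0(Q)=(Q,Q;1,\omega)\quad\mbox{and}\quad \theta^1(Q)=(\tw{\sigma^{-1}}{Q},Q;\omega,1).$$
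There are natural isomorphisms
\begin{equation}\label{equ:theta}
\Hom(\theta^i(Q),X)\simeq \Hom_A(Q,X^i).
\end{equation}
Both exact categories are Frobenius. Their projective-injective objects are the contractible ones, that is, the retracts of objects $\theta^0(F)\oplus\theta^1(F)$ with $F$ free, of finite rank in the case of $\MF$. The stable categories are the quotients by the null-homotopic morphisms. See \cite[Sections~3 and~4]{Chen} and \cite[Section~4]{CW}. The same holds for factorizations with countably generated components.

If $\gamma$ fixes $\omega$ and commutes with $\sigma$, then $\tw{\gamma}{X}$ is again a factorization. A ring homomorphism $A\rightarrow A'$ which respects nc-triples gives a base change $A'\otimes_AX$, with differentials $1\otimes d^0$ and $\sigma'\otimes d^1$. Base change commutes with $\theta^0$ and $\theta^1$.

\subsection{} Let $\cP=\cP_A$ be the category of contractible matrix factorizations, and $\cP^c$ that of contractible factorizations with countably generated components. If $\Gamma$ is the opposite of the endomorphism ring of $\theta^0(A)\oplus\theta^1(A)$, then $\cP\simeq\Gamma\proj$ and $\cP^c\simeq\Gamma\Projc$.

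Write $c^i(X)=X^i$, and let $\Cok(X)$ be the cokernel of $d^0$, which is an $\bar A$-module. We have
\begin{equation}\label{equ:comp}
\begin{gathered}
c^0\theta^0=c^1\theta^0=c^1\theta^1=\Id,\qquad c^0\theta^1=\tw{\sigma^{-1}}{(-)},\\
\Cok\,\theta^0=0,\qquad \Cok\,\theta^1=\bar A\otimes_A-.
\end{gathered}
\end{equation}
In particular, $\Cok$ sends $\cP$ to $\bar A\proj$.

\begin{lem}\label{lem:KP}
For $n=0,-1$, the sequence
$$K_n(A)\stackrel{\theta^0}\longrightarrow K_n(\cP)\stackrel{\Cok}\longrightarrow K_n(\bar A)$$
is exact. Consequently, $\Cok$ is injective on the kernel of $c^1\colon K_n(\cP)\rightarrow K_n(A)$. If $K_n(A)\rightarrow K_n(\bar A)$ is surjective, then $K_n(\cP)=\theta^0K_n(A)+\theta^1K_n(A)$.
\end{lem}

\begin{proof}
Put $\mathcal X=\theta^0(A\proj)$. It consists of the objects with invertible $d^0$, so it is closed under retracts. Let $Z\in\cP$. Under $\Hom(\theta^1(A),Z)\simeq Z^1$, the morphisms factoring through $\mathcal X$ correspond to $d^0(Z^0)$. Hence $\Cok\colon\cP/[\mathcal X]\rightarrow\bar A\proj$ is bijective on morphisms with source $\theta^1(A)$. Every object of $\cP/[\mathcal X]$ is a retract of some $\theta^1(A^m)$, so this functor is fully faithful.

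Suppose that $\Cok([Z]-[Z'])=0$. After adding some $\theta^1(A^m)$ to both objects, we have $\Cok(Z)\simeq\Cok(Z')$. By Lemma~\ref{lem:Heller}, $[Z]-[Z']$ lies in $\theta^0K_0(A)$. This settles $n=0$.

Apply this case to $(A[t^{\pm1}],\omega,\sigma)$, where $t$ is central and fixed by $\sigma$. The rings $\Gamma$ and $\bar A$ become $\Gamma[t^{\pm1}]$ and $\bar A[t^{\pm1}]$, and the two functors become their scalar extensions. By (K3), the sequence for $n=-1$ is a direct summand of the resulting exact sequence. The consequences follow from (\ref{equ:comp}).
\end{proof}

\section{The periodicity for projective-module factorizations}\label{sec:Kn}

Fix $\alpha,\beta$ as in (\ref{equ:ab}). In the ring $S$ we have $ua=\alpha(a)u$ and $va=\beta(a)v$. We extend $\alpha$, $\beta$ and $\sigma$ to $S$ by fixing $u$ and $v$. Then $(S,W,\sigma)$ is an nc-triple. Put $B=S/(u)=A[v;\beta]$.

On an $S$-module, multiplication by $u$ has type $\alpha$, and multiplication by $v$ has type $\beta$. A map of $S$-modules of type $\alpha^i\beta^j$ commutes with $u$, $v$ and $\omega$. So identities between such maps are verified as in the commutative case.

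\subsection{} For an $A$-module $Q$, write $Q_S=S\otimes_AQ$ and $Q_B=B\otimes_AQ$. Let $P\in\PF(A;\omega)$, and extend its differentials to $P^0_S$ and $P^1_S$ by base change. Define
\begin{equation}\label{equ:Kn}
\Kn(P)=\left(P^0_S\oplus\tw{\beta^{-1}}{P^1_S},\ \tw{\alpha}{P^0_S}\oplus P^1_S;\
\begin{pmatrix}u&-d^1\\ d^0&v\end{pmatrix},\begin{pmatrix}v&d^1\\ -d^0&u\end{pmatrix}\right).
\end{equation}
The two matrices have types $\Id$ and $\sigma$, and both products equal $W$. Thus $\Kn(P)\in\PF(S;W)$. For $X\in\PF(S;W)$, define
$$R(X)=\left(X^0\oplus\tw{\alpha^{-1}}{X^1},\ \tw{\beta}{X^0}\oplus X^1;\
\begin{pmatrix}v&-d^1\\ d^0&-u\end{pmatrix},\begin{pmatrix}-u&d^1\\ -d^0&v\end{pmatrix}\right).$$
Here both products equal $W-uv=\omega$, and we regard $R(X)$ as an object of $\PF(A;\omega)$. Finally, $X/uX$ lies in $\PF(B;\omega)$. We write $G(X)$ for its restriction to $A$. The three functors $\Kn$, $R$ and $G$ are exact.

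\begin{lem}\label{lem:adj}
The functor $\Kn$ is left adjoint to $R$. For a projective $A$-module $Q$, there are natural isomorphisms
\begin{equation}\label{equ:Kntheta}
\Kn\,\theta^0(Q)\simeq\theta^0(Q_S)\oplus\theta^1(\tw{\alpha}{Q_S}),\qquad
\Kn\,\theta^1(Q)\simeq\theta^0(\tw{\beta^{-1}}{Q_S})\oplus\theta^1(Q_S).
\end{equation}
\end{lem}

\begin{proof}
A pair of $S$-linear maps $(f_0,f_1)\colon\Kn(P)^0\rightarrow X^0$ and $(g_0,g_1)\colon\Kn(P)^1\rightarrow X^1$ amounts to four maps of $A$-modules $f_i\colon P^i\rightarrow X^0$ and $g_i\colon P^i\rightarrow X^1$. The types of $f_0,f_1,g_0,g_1$ are $\Id,\beta,\alpha^{-1},\Id$. The pair is a morphism if and only if
\begin{align*}
d^0f_0&=ug_0+g_1d^0, & d^0f_1&=vg_1-g_0d^1,\\
d^1g_0&=vf_0-f_1d^0, & d^1g_1&=uf_1+f_0d^1.
\end{align*}
These equations say exactly that $\binom{f_0}{g_0}$ and $\binom{f_1}{g_1}$ form a morphism $P\rightarrow R(X)$. This is the adjunction. Together with (\ref{equ:theta}), it gives $\Hom(\Kn\,\theta^i(Q),X)\simeq\Hom_A(Q,R(X)^i)$. Now (\ref{equ:Kntheta}) follows from Yoneda's lemma.
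\end{proof}

Define $\rho\colon R(X)\rightarrow G(X)$ by taking the first coordinate in degree $0$ and the second in degree $1$, modulo $u$. Define $\varepsilon\colon G\Kn(P)\rightarrow P$ in the same way, modulo $v$. Both are natural deflations. The description of the adjunction shows that its unit $\eta$ satisfies
\begin{equation}\label{equ:unit}
\varepsilon_P\circ\rho_{\Kn(P)}\circ\eta_P=\Id_P.
\end{equation}

\begin{lem}\label{lem:kernels}
The kernels of $\rho$ and $\varepsilon$ are contractible.
\end{lem}

\begin{proof}
We omit the twists from the notation. The kernel of $\rho$ has components $uX^0\oplus X^1$ and $X^0\oplus uX^1$. Since $u$ is injective on $X^i$, we may put
$$h^0(p,q)=(-u^{-1}p,0),\qquad h^1(p,q)=(0,-u^{-1}q).$$
These maps have types $\sigma^{-1}$ and $\Id$. In degree $0$, we compute
$$(dh+hd)(p,q)=(p,d^0u^{-1}p)+(0,q-d^0u^{-1}p)=(p,q).$$
In degree $1$, we obtain $(d^1u^{-1}q,q)+(p-d^1u^{-1}q,0)=(p,q)$.

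The kernel of $\varepsilon$ has components $vP^0_B\oplus P^1_B$ and $P^0_B\oplus vP^1_B$. Its differentials are those in (\ref{equ:Kn}) with $u=0$. The same computation applies to $h^0(p,q)=(v^{-1}p,0)$ and $h^1(p,q)=(0,v^{-1}q)$.
\end{proof}

The next lemma adapts the familiar fact that the partial derivatives of a potential act null-homotopically.

\begin{lem}\label{lem:null}
For $X\in\PF(S;W)$, the morphisms $u\colon\tw{\alpha^{-1}}{X}\rightarrow X$ and $v\colon\tw{\beta^{-1}}{X}\rightarrow X$ are null-homotopic.
\end{lem}

\begin{proof}
Define $\nabla\colon S\rightarrow S$ by $\nabla(au^iv^j)=i\,\alpha^{-1}(a)u^{i-1}v^j$. As operators,
$$\nabla a=\alpha^{-1}(a)\nabla\ \ (a\in A),\qquad \nabla v=v\nabla,\qquad \nabla u=u\nabla+1.$$
An operator with these properties exists on every free module. It exists on every projective module as well, by composing with the inclusion into a free module and a retraction. Choose one on each $X^i$, and put $h=\nabla d-d\nabla$. Then $h$ commutes with $u$ and $v$. The maps $h^0$ and $h^1$ have types $\alpha^{-1}$ and $\beta$ on $X$, hence types $\sigma^{-1}$ and $\Id$ on $\tw{\beta^{-1}}{X}$. Finally, $dh+hd=\nabla W-W\nabla=v$. The statement for $u$ is symmetric.
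\end{proof}

\subsection{} We can now prove Theorem~I.

\begin{thm}\label{thm:PF}
The functor $\Kn\colon\uPF(A;\omega)\rightarrow\uPF(S;W)$ is a triangle equivalence with quasi-inverse $G$. Its restriction $\uMF(A;\omega)\rightarrow\uMF(S;W)$ is an equivalence up to retracts.
\end{thm}

\begin{proof}
\emph{Step 1.} Since $\Kn$ and $R$ are exact and adjoint, $\Kn$ preserves projective objects and $R$ preserves injective objects. So they induce an adjoint pair of triangle functors between the stable categories \cite[I.2]{Hap}. By Lemma~\ref{lem:kernels}, $\rho$ and $\varepsilon$ become isomorphisms there. Hence $R\simeq G$, and the unit is invertible by (\ref{equ:unit}). It follows that $G$ kills the cone of each counit morphism. To obtain the equivalence, it remains to show that $X$ is contractible whenever $G(X)$ is.

\emph{Step 2.} Put $Y=X/uX$, and assume that it is contractible over $A$. The standard resolution of a $B$-module (see \cite[Lemma~4.1]{CW}) gives a conflation in $\PF(B;\omega)$
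$$B\otimes_A\tw{\beta^{-1}}{Y}\longrightarrow B\otimes_AY\longrightarrow Y,$$
whose first map sends $f\otimes y$ to $fv\otimes y-f\otimes vy$. The first two terms are contractible, so $Y$ is contractible over $B$. By projectivity, a contracting homotopy lifts to maps $h^0,h^1$ on $X$ of the same types. The endomorphism $1-(dh+hd)$ of $X$ has image in $uX$. Therefore it factors through $u\colon\tw{\alpha^{-1}}{X}\rightarrow X$. By Lemma~\ref{lem:null}, $X$ is contractible.

\emph{Step 3.} Let $X\in\MF(S;W)$ and $Y=X/uX$. In the conflation
\begin{equation}\label{equ:retract}
\tw{\beta^{-1}}{Y}\stackrel{v}\longrightarrow Y\longrightarrow Y/vY
\end{equation}
of factorizations over $A$, the first map is null-homotopic by Lemma~\ref{lem:null}. So $G(X)$ is a retract, in the stable category, of the matrix factorization $Y/vY$. Hence $X\simeq\Kn\,G(X)$ is a retract of $\Kn(Y/vY)$.
\end{proof}

\begin{rem}
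(1) Suppose that $\alpha=\beta=\tau$ and that $2$ is invertible. Then $u=y-x$ and $v=y+x$ identify $(S,W)$ with the pair $(A_2,y^2-x^2+\omega)$ of \cite{CW}. After a sign change on the second summands, (\ref{equ:Kn}) is the functor of \cite[Theorem~6.1]{CW}.

(2) Passing from $y^2-x^2$ to $uv$ is necessary. Over a field $k$ of characteristic two we have $\uPF(k;1)=0$, whereas $y^2-x^2+1=(y-x+1)^2$ has a non-contractible factorization.
\end{rem}

\section{A finiteness obstruction}\label{sec:obs}

In this section we attach to a retract of a matrix factorization a class in $K_{-1}(\cP)$, and we compute it for the objects $G(X)$.

\subsection{} Write $\cE=\MF(A;\omega)$ and $\cT=\uMF(A;\omega)$. Let $\cE'$ consist of the factorizations with countably generated components which are retracts, in $\uPF(A;\omega)$, of objects of $\cT$. The stable category of all countably generated factorizations has countable coproducts, so it is idempotent-split. Hence $\cE'$ is a Frobenius exact category, its projective objects form $\cP^c$, and its stable category is $\cT^\natural$. Let $\iota\colon\cP\rightarrow\cE$ be the inclusion.

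A projective resolution in $\cE$ is also one in $\cE'$. Hence the Ext-groups agree, and $\Db(\cE)\rightarrow\Db(\cE')$ is fully faithful. Put $\cV=\cV(\cE,\cE')$.

\begin{prop}\label{prop:delta}
The functor $\cV(\cP,\cP^c)\rightarrow\cV$ is an equivalence, and thus $K_0(\cV)=K_{-1}(\cP)$. Sending $P\in\cE'$ to its class $\delta(P)$ in $K_0(\cV)$ gives an exact sequence
$$0\longrightarrow K_0(\cT)\longrightarrow K_0(\cT^\natural)\stackrel{\delta}\longrightarrow K_{-1}(\cP)\stackrel{\iota}\longrightarrow K_{-1}(\cE).$$
In particular, $P$ is stably isomorphic to a matrix factorization if and only if $\delta(P)=0$. Moreover, $\delta(\Kn(P))=\Kn\,\delta(P)$ in $K_{-1}(\cP_S)$.
\end{prop}

\begin{proof}
Let $M$ be a bounded complex over $\cE$, and $I$ a bounded complex over $\cP^c$. We claim that any morphism $M\rightarrow I$ in $\Db(\cE')$ factors through $\Kb(\cP)$. The terms of $I$ are injective, so the morphism is given by a chain map. After adding contractible complexes, the Eilenberg swindle allows us to assume that each term $I^n$ is a direct sum of copies of $\theta^0(A)$ and $\theta^1(A)$. By increasing induction on $n$, choose a finite subsum $I_0^n\subseteq I^n$ containing the images of $M^n$ and $I_0^{n-1}$. The chain map factors through the subcomplex $I_0$, which proves the claim.

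By the usual criterion \cite[Proposition~10.2.6]{KS}, the claim implies that
$$\Kb(\cP^c)/\Kb(\cP)\longrightarrow\Db(\cE')/\Db(\cE)$$
is fully faithful. Each object of $\cE'$ is a direct summand of some $M\oplus I$ with $M\in\cE$ and $I\in\cP^c$. In the quotient it is thus a retract of $I$. Since $\cE'$ generates $\Db(\cE')$, the functor is an equivalence up to retracts. This gives the first statement, by (\ref{equ:Calkin}) for $\Gamma$.

Now apply (K2) to $\cE\subseteq\cE'$. By naturality, the boundary map $K_0(\cV)\rightarrow K_{-1}(\cE)$ is identified with $\iota$. The objects of $\cP^c$ have class zero in $K_0(\cE')$, by the swindle. So $K_0(\cE')=K_0(\cT^\natural)$. The exact sequence and the criterion follow, using Lemma~\ref{lem:Tho}. Finally, $\Kn$ sends $\cP,\cP^c,\cE,\cE'$ to the corresponding categories over $S$, so the last statement holds by naturality.
\end{proof}

\subsection{} For $X\in\MF(S;W)$, the object $G(X)$ belongs to $\cE'$ by (\ref{equ:retract}). The following computation is the key to Theorem~II. Recall the group $N$ from (\ref{equ:N}).

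\begin{prop}\label{prop:key}
For each $X\in\MF(S;W)$, there is $\xi\in N$ with $\delta(G(X))=\theta^1\xi-\theta^0\xi$.
\end{prop}

\begin{proof}
Put $L=A[v^{\pm1};\beta]$, and consider the nc-triple $(L,\omega,\sigma)$.

\emph{Step 1. A functor $\cP_L\rightarrow\cV$.} Let $\cB\subseteq\MF(B;\omega)$ consist of those $Y$ for which $v\colon\tw{\beta^{-1}}{Y}\rightarrow Y$ is null-homotopic. It contains $\cP_B$ and $X/uX$, and is closed under twisting by powers of $\beta$. For $Y\in\cB$, the factorization $Y_L=L\otimes_BY$ is contractible. By the conflation (\ref{equ:retract}), the restriction of $Y$ to $A$ lies in $\cE'$, and the morphism $v$ is invertible in $\cV$.

Let $Y,Y'\in\cB$, and let $g\colon Y_L\rightarrow Y'_L$ be a morphism. Since $Y$ is finitely generated over $B$, the map $gv^n$ restricts to a morphism $f\colon\tw{\beta^{-n}}{Y}\rightarrow Y'$ for large $n$. Put
$$r(Y_L)=Y,\qquad r(g)=f\circ(v^n)^{-1}\colon Y\longrightarrow Y'\quad\mbox{in }\cV.$$
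This does not depend on $n$. It respects composition because $v$ is a natural transformation. Thus $r$ is an additive functor on the full subcategory of $\cP_L$ formed by the $Y_L$. This subcategory contains all $\theta^0(L^m)\oplus\theta^1(L^m)$, and $\cV$ is idempotent-split. So $r$ extends to $\cP_L\rightarrow\cV$. It induces a map $\partial\colon K_0(\cP_L)\rightarrow K_{-1}(\cP)$ with
$$\partial[Y_L]=\delta(Y)\quad\mbox{for all } Y\in\cB.$$

The same construction, with $B\proj$ in place of $\cB$, gives a functor $L\proj\rightarrow\cV_A$ and a map $\partial_A\colon K_0(L)\rightarrow K_{-1}(A)$. The construction commutes with $\theta^i$ and with twisting by $\beta$. Hence $\partial\theta^i=\theta^i\partial_A$ and $\beta\partial_A=\partial_A\beta$. For any $L$-module $Q$, multiplication by $v$ is an isomorphism $Q\simeq\tw{\beta}{Q}$. Therefore the image of $\partial_A$ is fixed by $\beta$.

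\emph{Step 2. The class of $X$ after inverting $v$.} Put $S'=S[v^{-1}]=L[u;\alpha]$. By Lemma~\ref{lem:null}, $X'=S'\otimes_SX$ is a contractible matrix factorization of $W$. The element $Wv^{-1}=u+\omega v^{-1}$ commutes with $L$ by the same rule as $u$ does. So $S'=L[Wv^{-1};\alpha]$, and the composite $L\rightarrow S'\rightarrow S'/(W)$ is an isomorphism. In particular, $K_0(S')\rightarrow K_0(S'/(W))$ is surjective. Lemma~\ref{lem:KP}, applied to $(S',W,\sigma)$, gives
$$[X']\in\theta^0K_0(S')+\theta^1K_0(S').$$
Reduction modulo $u$ is a homomorphism $S'\rightarrow L$ sending $W$ to $\omega$. It takes $X'$ to $Y_L$, where $Y=X/uX$. Hence $[Y_L]=\theta^0q_0+\theta^1q_1$ in $K_0(\cP_L)$ for some $q_i\in K_0(L)$.

\emph{Step 3.} Put $\xi_i=\partial_Aq_i$. By the previous steps,
$$\delta(G(X))=\theta^0\xi_0+\theta^1\xi_1\quad\mbox{and}\quad\beta\xi_i=\xi_i.$$
This class vanishes in $K_{-1}(\cE)$ by Proposition~\ref{prop:delta}. Apply the exact functors $c^1,c^0\colon\cE\rightarrow A\proj$. By (\ref{equ:comp}), we get $\xi_0+\xi_1=0$ and $\xi_0+\sigma^{-1}\xi_1=0$. So $\xi=\xi_1$ is fixed by $\sigma$ and $\beta$, hence by $\alpha$, and it has the required properties.
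\end{proof}

\section{The periodicity for matrix factorizations}\label{sec:dense}

We keep the notation above, and put $\varphi=\theta^1-\theta^0\colon K_{-1}(A)\rightarrow K_{-1}(\cP)$. By (\ref{equ:comp}), we have $c^1\varphi=0$ and $\Cok\,\varphi=\pi$.

\begin{thm}\label{thm:main}
For $P\in\cT^\natural$, the object $\Kn(P)$ is stably isomorphic to a matrix factorization if and only if $\delta(P)\in\varphi(N)$. The rule $[X]\mapsto\Cok\,\delta(G(X))$ defines an exact sequence
$$0\longrightarrow K_0(\uMF(A;\omega))\stackrel{\Kn}\longrightarrow K_0(\uMF(S;W))\longrightarrow \pi(N)\longrightarrow 0.$$
Consequently, $\Kn\colon\uMF(A;\omega)\rightarrow\uMF(S;W)$ is an equivalence if and only if $\pi(N)=0$.
\end{thm}

\begin{proof}
If $\Kn(P)\simeq X$ with $X\in\MF(S;W)$, then $P\simeq G(X)$. So $\delta(P)\in\varphi(N)$ by Proposition~\ref{prop:key}. Conversely, assume that $\delta(P)=\varphi(\xi)$ with $\xi\in N$. Let $j\colon K_{-1}(A)\rightarrow K_{-1}(S)$ be the natural map; it commutes with twisting. By Proposition~\ref{prop:delta} and (\ref{equ:Kntheta}),
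$$\delta(\Kn(P))=\Kn\,\theta^1\xi-\Kn\,\theta^0\xi=\theta^0j(\beta^{-1}\xi-\xi)+\theta^1j(\xi-\alpha\xi)=0.$$
Proposition~\ref{prop:delta}, applied over $S$, shows that $\Kn(P)$ is stably isomorphic to a matrix factorization.

By Theorem~\ref{thm:PF}, the functor $G\colon\uMF(S;W)\rightarrow\cT^\natural$ is an equivalence up to retracts, and $G\,\Kn$ is isomorphic to the inclusion of $\cT$. Lemma~\ref{lem:Tho} then gives inclusions
$$\ker\delta=K_0(\cT)\subseteq K_0(\uMF(S;W))\subseteq K_0(\cT^\natural).$$
Every element of the Grothendieck group of a triangulated category is the class of an object. Also, $\varphi(N)\subseteq\ker\iota=\operatorname{im}\delta$ by the definition of $N$. Hence the first statement shows that $\delta$ maps the middle group onto $\varphi(N)$. By Lemma~\ref{lem:KP}, $\Cok$ maps $\varphi(N)$ isomorphically onto $\pi(N)$. This gives the exact sequence. The last statement follows from Lemma~\ref{lem:Tho}.
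\end{proof}

\begin{cor}\label{cor:dense}
The functor $\Kn\colon\uMF(A;\omega)\rightarrow\uMF(S;W)$ is an equivalence whenever $\pi=0$. This holds if $A$ is left regular coherent, and also if $\bar A$ is left artinian.
\end{cor}

\begin{proof}
In the first case $K_{-1}(A)=0$ by (K4). In the second, $K_{-1}(\bar A)=0$ by (K3) and (K4).
\end{proof}

We deduce a noncommutative and ungraded form of \cite[Theorem~2.1]{Orl}, in any characteristic. Here $\mathbf D_{\rm sg}(\Lambda)=\Db(\Lambda\mbox{-}\mathrm{mod})/\Kb(\Lambda\proj)$ is the singularity category.

\begin{cor}
Let $A$ be a two-sided noetherian ring of finite global dimension, and let $\omega$ be regular. Then there is a triangle equivalence
$$\mathbf D_{\rm sg}(A/(\omega))\simeq\mathbf D_{\rm sg}(S/(uv+\omega)).$$
\end{cor}

\begin{proof}
The ring $\bar A$ is Gorenstein. By \cite[Theorem~3]{Chen} and \cite[Theorem~4.4.1]{Buc}, both $\uMF(A;\omega)$ and $\mathbf D_{\rm sg}(\bar A)$ are equivalent to the stable category of finitely generated Gorenstein-projective $\bar A$-modules. The pair $(S,W)$ satisfies the same hypotheses. Now apply Corollary~\ref{cor:dense}.
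\end{proof}

At the other extreme, $\Kn$ may be an idempotent completion.

\begin{cor}\label{cor:split}
Assume that $(\alpha,\beta)=(\sigma,\Id)$ and that $\pi$ is surjective. Then $\uMF(S;W)$ is the idempotent completion of $\uMF(A;\omega)$.
\end{cor}

\begin{proof}
Let $P\in\cT^\natural$. Choose $\xi$ with $\pi(\xi)=\Cok\,\delta(P)$. Then $\delta(P)-\varphi(\xi)$ is killed by $c^1$ and by $\Cok$, so it is zero by Lemma~\ref{lem:KP}. Thus $\theta^0\xi=\theta^1\xi$ in $K_{-1}(\cE)$. Applying $c^0$ gives $\sigma\xi=\xi$, and so $\xi\in N$. By Theorem~\ref{thm:main}, $\Kn(P)$ is stably isomorphic to a matrix factorization. Hence $G\colon\uMF(S;W)\rightarrow\cT^\natural$ is an equivalence.
\end{proof}

\section{Computations and counterexamples}\label{sec:exm}

\subsection{} We first compute the obstruction in two families.

\begin{prop}\label{prop:families}
\begin{enumerate}
\item If $\omega=0$, then $\pi(N)=\{\xi\in K_{-1}(A)\mid\alpha\xi=\xi=\beta\xi\}$.
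\item Let $C$ be any ring, $A=C[z]$, $\omega=z^n$ with $n\geq1$, and $\alpha=\beta=\Id$. Then $\pi(N)\simeq\{\xi\in K_{-1}(C)\mid n\xi=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $e^i(Q)$ be the factorization of $0$ with $Q$ in degree $i$ and zero in the other degree. There are natural conflations
$$e^1(Q)\rightarrow\theta^0(Q)\rightarrow e^0(Q)\quad\mbox{and}\quad e^0(\tw{\sigma^{-1}}{Q})\rightarrow\theta^1(Q)\rightarrow e^1(Q).$$
By (K1), $\theta^0\xi=\theta^1\xi$ in $K_{-1}(\cE)$ whenever $\sigma\xi=\xi$. Since $\pi$ is the identity, the statement follows.

(2) By (K3), the natural map $j\colon K_{-1}(C)\rightarrow K_{-1}(\bar A)$ is an isomorphism. Put $M_i(Q)=(Q,Q;z^i,z^{n-i})$, so that $M_0=\theta^0$ and $M_n=\theta^1$. For $0<i<n$ there is a natural conflation
$$M_i(Q)\longrightarrow M_{i-1}(Q)\oplus M_{i+1}(Q)\longrightarrow M_i(Q).$$
The first map has components $(z,1)$ and $(1,z)$, and the second has components $(1,z)$ and $-(z,1)$. By (K1), we have $\theta^1-\theta^0=n(M_1-M_0)$ as maps to $K_{-1}(\cE)$. Hence $\pi(N)$ contains $j(\xi)$ whenever $n\xi=0$.

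For the converse, let $X\in\cE$. The map $d^1$ induces an exact sequence
$$0\longrightarrow\Cok(X)\longrightarrow X^0/z^nX^0\longrightarrow X^0/d^1X^1\longrightarrow0.$$
Over $C$, the middle term is projective and the last has projective dimension at most one. So $\Cok(X)$ is a projective $C$-module, and it is finitely generated, being a quotient of $X^1/z^nX^1$. Since $d^0$ is injective, we obtain an exact functor $\Cok\colon\cE\rightarrow C\proj$. Applying it to the equation in (\ref{equ:N}) shows that restriction of scalars $K_{-1}(\bar A)\rightarrow K_{-1}(C)$ kills $\pi(N)$. The composite of $j$ with this restriction is multiplication by $n$, and the statement follows.
\end{proof}

\begin{exm}\label{exm:node}
Let $D$ be a field or a Dedekind domain, and
$$C=\{f\in D[a]\mid f(0)=f(1)\}.$$
This ring is the pullback of $D[a]\rightarrow D\times D\leftarrow D$. The Mayer--Vietoris sequence gives $K_{-1}(C)\simeq K_0(D)\simeq\mathbb Z\oplus\operatorname{Pic}(D)$. So the periodicity fails for matrix factorizations of $0$ over $C$. For $z^n$ over $C[z]$, the obstruction is the $n$-torsion of $\operatorname{Pic}(D)$. In particular, the last condition in (\ref{equ:N}) cannot be omitted.
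\end{exm}

\subsection{} Let $k$ be a field, and let $C$ be the nodal curve of Example~\ref{exm:node} with $D=k$. It is generated by $s=a(a-1)$ and $t=as$, subject to $t^2-st-s^3=0$. Put
$$A=C[b]\subseteq\tilde A=k[a,b],\qquad\omega=bs^2,\qquad\alpha=\beta=\Id.$$

\begin{thm}\label{thm:counter}
Keep this notation.
\begin{enumerate}
\item There is a matrix factorization of $uv+\omega$ over $A[u,v]$, with components of rank four, outside the essential image of $\uMF(A;\omega)$ under $\Kn$.
\item The cokernel of $K_0(\Kn)$ is infinite cyclic. The category $\uMF(A[u,v];uv+\omega)$ is idempotent-split, and $\uMF(A;\omega)$ is not.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider the following matrix factorization of $\omega$ over $\tilde A$:
$$Z=\left(\tilde A^2,\tilde A^2;\ \begin{pmatrix}a&0\\0&ba^2(a-1)\end{pmatrix},\begin{pmatrix}ba(a-1)^2&0\\0&a-1\end{pmatrix}\right).$$
Its restrictions to $a=0$ and $a=1$ are factorizations of $0$ over $k[b]$. With $\Xi=(k[b],k[b];0,0)$, we have
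$$Z|_{a=0}\simeq\Xi\oplus\theta^1(k[b])\quad\mbox{and}\quad Z|_{a=1}\simeq\Xi\oplus\theta^0(k[b]).$$
These are not isomorphic, but by (\ref{equ:Kntheta}) their images under $\Kn$ are. Since $\Kn$ commutes with base change, there is an isomorphism
$$\psi\colon\Kn(Z)|_{a=0}\stackrel{\sim}\longrightarrow\Kn(Z)|_{a=1}$$
in the exact category $\MF(k[b,u,v];uv)$. Let $X\subseteq\Kn(Z)$ consist, in each degree, of the elements $m$ with $\psi(m|_{a=0})=m|_{a=1}$. It is stable under the differentials. By Milnor patching \cite[\S2]{Mil}, its components are projective $A[u,v]$-modules of rank four, and $\tilde A\otimes_AX\simeq\Kn(Z)$.

Suppose that $X$ is stably isomorphic to $\Kn(P)$ with $P\in\MF(A;\omega)$. Extend scalars to $\tilde A$ and apply Theorem~\ref{thm:PF}. We obtain $\tilde A\otimes_AP\simeq Z$ in $\uMF(\tilde A;\omega)$.

Consider the points $p=(0,0)$ and $q=(1,0)$ of $\operatorname{Spec}\tilde A$. For $M\in\MF(\tilde A;\omega)$, put
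$$\nu(M)=\dim_k(\Cok(M)\otimes k(p))-\dim_k(\Cok(M)\otimes k(q)).$$
If $M$ is contractible, then $\Cok(M)$ is projective over $\tilde A/(\omega)$. Its restriction to the line $b=0$, which contains $p$ and $q$, is then free. So $\nu(M)=0$ in this case. By Lemma~\ref{lem:Heller}, $\nu$ is invariant under stable isomorphism. Now $p$ and $q$ lie over the same rational point of $\operatorname{Spec}A$, so $\nu(\tilde A\otimes_AP)=0$. But $\nu(Z)=2-1=1$, a contradiction.

(2) The ideal $b(s,t)$ of $\bar A=C[b]/(bs^2)$ is nilpotent, and the quotient is the pullback $C\times_kk[b]$. In its Mayer--Vietoris sequence, $K_0(C)\rightarrow K_0(k)$ is surjective and $K_{-1}(k[b])=0$. So the map $K_{-1}(\bar A)\rightarrow K_{-1}(C)$ given by $b\mapsto0$ is injective. It is split by the inclusion $C\subseteq\bar A$, which factors through $A$. Hence $K_{-1}(\bar A)\simeq K_{-1}(C)\simeq\mathbb Z$, and $\pi$ is surjective.

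By (1) and Theorem~\ref{thm:main}, the cokernel of $K_0(\Kn)$ is a nonzero subgroup of $\mathbb Z$. By Corollary~\ref{cor:split}, $\uMF(A[u,v];uv+\omega)$ is idempotent-split. If $\uMF(A;\omega)$ were so too, the equivalence up to retracts $\Kn$ would be dense, contrary to (1).
\end{proof}

\begin{rem}
If $\operatorname{char}k\neq2$, the functor in Theorem~\ref{thm:counter} is the one in \cite[Theorem~I]{CW} for $\tau=\Id$. So it provides the example whose existence is left open in \cite[Remark~6.2(2)]{CW}. No example with regular $\omega$ exists over a commutative noetherian ring of Krull dimension at most one: there $\bar A$ is artinian, and Corollary~\ref{cor:dense} applies.
\end{rem}

\end{document}
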